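\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Short Proof of Rigidity under Ricci Pinching]
{A Short Proof of the Rigidity Theorem for Compact Submanifolds
with Pinched Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ge-Tao-Zhou: a compact submanifold of
dimension $n\geq5$ in a Euclidean space or a sphere with
$\Ric\geq\alpha(n,k,H,c)$ is simply connected, and either has no homology in
degrees $1,\dots,k$ or is an Einstein Clifford torus. One identity, obtained by
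summing the Gauss equation over a subspace and over its orthogonal complement,
gives the sharp Lawson-Simons inequality together with its equality case. The
torus is then written down explicitly, and no classification theorem is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In 1979, Ejiri \cite{Eji79} classified the compact, simply connected minimal
submanifolds $M^n$, $n\geq4$, of the unit sphere with $\Ric\geq n-2$.
Simple connectivity was shown to be unnecessary by Xu-Tian \cite{XT11}.
Xu-Gu \cite{XG13} treated submanifolds with parallel mean curvature vector of
length $H$ and $\Ric\geq(n-2)(c+H^2)$ in the simply connected space form
$F^{n+m}(c)$ of curvature $c$. For $c\geq0$, Dajczer-Vlachos \cite{DV} dropped
the parallelism, and classified the submanifolds satisfying this bound which are
not topological spheres. Homology vanishing under Ricci bounds depending on the
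degree was studied by Vlachos \cite{V07} and Xu-Leng-Gu \cite{XLG14}.
The bound in \cite{XLG14} is
\begin{equation}\label{defalpha}
\alpha(n,k,H,c):=
\bigg(n-1-\frac{k(n-k)(n-2)}{k(n-2k)+n(k-1)(n-k)}\bigg)(c+H^2),
\end{equation}
and the corresponding rigidity theorem, which we reprove here, is due to
Ge-Tao-Zhou.

\begin{thm}[{\cite[Theorem 1.2]{GTZ}}]\label{ThmA}
Let $n\geq5$, $2\leq k\leq[\frac n2]$ and $c\geq0$. Suppose that $M^n$ is compact
and connected, and that $f:M^n\to F^{n+m}(c)$ is an isometric immersion with
\begin{equation}\label{pinch}
\Ric\geq\alpha(n,k,H,c).\tag{$*$}
\end{equation}
Then we are in one of two cases.
\begin{itemize}
\item[$(1)$] $\pi_1(M)=0$ and $H_q(M;\Z)=H_{n-q}(M;\Z)=0$ for $1\leq q\leq k$.
Moreover, $H_{n-k-1}(M;\Z)$ has no torsion when $k<[\frac n2]$.
\item[$(2)$] $H$ is constant, $\Ric=\alpha(n,k,H,c)$, and $f$ is an isometry onto
the hypersurface
$$S^k\Big(\sqrt{\tfrac{k-1}{n-2}}\,r\Big)\times
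S^{n-k}\Big(\sqrt{\tfrac{n-k-1}{n-2}}\,r\Big),\qquad
r=\sqrt{\tfrac{n-2}{\alpha(n,k,H,c)}},$$
of a totally umbilical sphere $S^{n+1}(r)\subset F^{n+m}(c)$.
\end{itemize}
\end{thm}

The proof in \cite{GTZ} bounds the Lawson-Simons quantity $\Theta$ by a convex
combination of two chains of inequalities, following \cite{XLG14}. In the
equality case it solves for the principal curvatures, separates two cases by the
rank of the first normal bundle, and uses a lemma of Rodriguez-Tribuzy
\cite{RT84} to prove that the mean curvature vector is parallel. It concludes by
Onti's classification \cite{Onti18} of Einstein submanifolds with flat normal
bundle and parallel mean curvature vector.

We keep the method of Lawson-Simons, but compute $\Theta$ exactly. Regard $M$ as
a Euclidean submanifold, and let $u_1,u_2$ be the traces of its second
fundamental form on a tangent subspace and on the orthogonal complement. The
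Gauss equation expresses $|u_1|^2$ and $|u_2|^2$ through the Ricci curvature,
while $|u_1+u_2|^2=n^2(c+H^2)$. Expanding this square writes $-\Theta$ as a sum
of nonnegative terms; see \eqref{key}. When they all vanish, there are two
orthogonal principal normals of known lengths, and up to a translation $f$ turns
out to be a linear combination of them. The cases $c=0$ and $c>0$, or $H=0$ and
$H>0$, need no separate analysis.

The identity \eqref{key} is the main new point. Two short steps are adapted from
earlier work. The estimate in degree one follows \cite[Lemma 2.2]{XG13} and
\cite[Lemma 4]{DV}. The Codazzi equation is applied as Dajczer-Vlachos \cite{DV}
apply it for $n=2k$ and $H>0$; they then invoke the de Rham theorem and a
decomposition theorem for immersions, where we integrate directly. We also
include a proof of the known vanishing criterion (Lemma \ref{vanishing}), which
is quoted in both \cite{DV} and \cite{GTZ}. Thus, beyond textbook material,
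Theorem \ref{ThmA} depends only on the existence of mass-minimizing cycles
\cite{FF60}.

As in \cite{GTZ}, the choice $k=[\frac n2]$ has two consequences. In both,
$f:M^n\to F^{n+m}(c)$ is an isometric immersion of a compact connected manifold,
with $n\geq5$ and $c\geq0$.

\begin{cor}[\cite{DV,GTZ}]\label{CorA}
If $\Ric\geq(n-2)(c+H^2)$ and $M$ is not homeomorphic to $S^n$, then $n=2k$ and
$M$ is the hypersurface $S^k(r/\sqrt2)\times S^k(r/\sqrt2)$ of a totally
umbilical sphere $S^{n+1}(r)$, where $r=1/\sqrt{c+H^2}$.
\end{cor}

\begin{cor}[\cite{GTZ}]\label{CorB}
If $n=2k+1$ and $\Ric\geq\big(n-2-\frac{4}{n^3-2n^2-n-2}\big)(c+H^2)$, then $M$
is homeomorphic to $S^n$ or is the hypersurface in Theorem \ref{ThmA}\,$(2)$.
\end{cor}

Section \ref{sec2} contains the notation, the vanishing criterion and the
identity. The theorem and its corollaries are deduced in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}

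We always regard $f$ as an immersion into a Euclidean space $\R^N$, by taking
$F^{n+m}(c)$, for $c>0$, to be the sphere of radius $1/\sqrt c$ about the origin.
Let $g$ be the metric of $M$, let $\II$ be the second fundamental form
\emph{in $\R^N$}, and put $\tau:=\tr\II$. If $\mathcal H$ is the mean curvature
vector in $F^{n+m}(c)$, then $\tau=n(\mathcal H-cf)$, so that
$|\tau|^2=n^2(c+H^2)$. For an orthonormal basis $e_1,\dots,e_n$ of $T_xM$ we
write $h_{ij}:=\II(e_i,e_j)$. The Gauss equation gives
\begin{equation}\label{Gauss}
\Ric(e_i,e_i)=\ip{\tau}{h_{ii}}-\sum_{j=1}^n|h_{ij}|^2.
\end{equation}

Given a $q$-plane $V\subset T_xM$, choose the basis so that $e_1,\dots,e_q$ span
$V$. We set
$$V_1:=V,\quad V_2:=V^\perp\subset T_xM,\quad n_\nu:=\dim V_\nu,\quad
u_\nu:=\tr_{V_\nu}\II\qquad(\nu=1,2),$$
so that $\tau=u_1+u_2$. The Lawson-Simons quantity is
$$\Theta(V):=2\beta-\ip{u_1}{u_2},\qquad\text{where}\quad
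\beta:=\sum_{i\leq q<j}|h_{ij}|^2.$$

The first lemma is due to Lawson-Simons \cite{LS73} and Xin \cite{Xin84} when
$\Theta<0$ everywhere, and to Elworthy-Rosenberg \cite{ER96} in the form below.
We use the averaging argument of Lawson-Simons, with a conformal factor in place
of the stochastic flows of \cite{ER96}. Other conformal versions of this
averaging appear in \cite{Chen,FT}.

\begin{lem}[\cite{ER96,LS73,Xin84}]\label{vanishing}
Let $M^n$ be compact, connected and isometrically immersed in $\R^N$, and let
$1\leq q\leq n-1$. Suppose that $\Theta\leq0$ on all tangent $q$-planes, and that
$\Theta<0$ on all $q$-planes at some point. Then $H_q(M;\Z)=H_{n-q}(M;\Z)=0$.
If $q=1$, then also $\pi_1(M)=0$.
\end{lem}

\begin{proof}
There are $\varepsilon>0$ and a nonempty open set $U$ over which
$\Theta\leq-\varepsilon$. Take a smooth function $\chi$ supported in $U$ with mean
value $1$ on $M$, and solve $\Delta w=\chi-1$. After adding a constant to $w$, we
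have $w>0$ and $\varepsilon w\geq\chi$. Hence
\begin{equation}\label{weight}
\Delta w+w\,\Theta\leq-1\quad\text{on all tangent $q$-planes.}
\end{equation}

For $a\in\R^N$, the function $\ip fa$ has gradient $X=a^\top$ and Hessian
$A=\ip{\II}{a}$. Let $\phi_t$ be the flow of $X$, and let $J_t$ be its Jacobian on
a $q$-plane $V\subset T_xM$. The first two derivatives of $\phi_t^*g$ at $t=0$ are
$2A$ and $2\nabla_XA+4A^2$. So those of $\log J_t$ are $\tr_VA$ and
$\tr_V\nabla_XA+2\sum_{i\leq q<j}A_{ij}^2$, and the second derivative of
$w(\phi_t(x))J_t$ at $t=0$ is
$$Q(a)=X(Xw)+2(Xw)\tr_VA
+w\Big((\tr_VA)^2+\tr_V\nabla_XA+2\sum_{i\leq q<j}A_{ij}^2\Big).$$
This is a quadratic form in $a$. If $a$ is normal at $x$, then $X(x)=0$. If $a$ is
tangent at $x$, then at this point $A=0$, $\nabla_XX=0$ and
$\nabla_XA=\ip{\II}{\nabla^\perp_Xa^\perp}=-\ip{\II}{\II(a,a)}$. Summing over
orthonormal bases of the normal and tangent spaces, we get
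\begin{equation}\label{trace}
\tr Q=w\big(|u_1|^2+2\beta\big)+\Delta w-w\ip{u_1}{\tau}=\Delta w+w\,\Theta(V).
\end{equation}

On a compact Riemannian manifold, every nonzero integral homology class contains
an integral current of least mass \cite[\S9]{FF60}, and every nontrivial free
homotopy class of loops contains a closed geodesic of least length. Suppose that
$H_q(M;\Z)\neq0$, or that $q=1$ and $\pi_1(M)\neq0$, and let $T$ be such a
minimizer for the metric $w^{2/q}g$. The tangent planes of $T$, weighted by
$g$-volume and multiplicity, define a nonzero finite measure $\mu$ on the bundle
of $q$-planes. The image $\phi_t(T)$ lies in the same class as $T$, and its mass
(or length) for $w^{2/q}g$ is $\int(w\circ\phi_t)J_t\,d\mu$. Therefore
$\int Q(a)\,d\mu\geq0$ for every $a$, and so $\int\tr Q\,d\mu\geq0$. This
contradicts \eqref{weight} and \eqref{trace}. Since $\Theta(V^\perp)=\Theta(V)$,
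the same argument applies in degree $n-q$.
\end{proof}

From now on $n\geq5$, $2\leq k\leq[\frac n2]$ and $\alpha:=\alpha(n,k,H,c)$.
The next lemma puts $\alpha$ in a convenient form. For $2\leq q\leq[\frac n2]$, let
$$s_q:=\frac1{q-1}+\frac1{n-q-1}=\frac{n-2}{(q-1)(n-q-1)}.$$

\begin{lem}\label{alpha}
The numbers $s_q$ strictly decrease in $q$, and $0<s_q\leq\frac{n+1}{n-1}<2$.
Moreover,
\begin{equation}\label{tau}
(n+2+s_k)\,\alpha=n^2(c+H^2)=|\tau|^2.
\end{equation}
\end{lem}

\begin{proof}
The product $(q-1)(n-q-1)$ strictly increases for $q\leq\frac n2$, and
$s_2=\frac{n-2}{n-3}\leq\frac{n+1}{n-1}$ because $n\geq5$. Put $P=(k-1)(n-k-1)$.
The fraction in \eqref{defalpha} has numerator $(n-2)(P+n-1)$ and denominator
$D=(n+2)P+n-2$. Hence the coefficient of $c+H^2$ is $n^2P/D=n^2/(n+2+s_k)$.
\end{proof}

We come to the main lemma.

\begin{lem}\label{core}
Suppose that \eqref{pinch} holds at $x$, and let $V\subset T_xM$ be a $q$-plane
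with $1\leq q\leq k$.
\begin{itemize}
\item[$(1)$] We have $\Theta(V)\leq0$, with strict inequality if $q<k$ and
$\alpha(x)>0$.
\item[$(2)$] If $q=k$ and $\Theta(V)=0$, then $\Ric=\alpha g$ at $x$, and the
vectors $\eta_\nu:=u_\nu/n_\nu$ satisfy
\begin{gather}
\II(X,Y)=\ip XY\eta_\nu\quad\text{for }X\in V_\nu,\ Y\in T_xM,\label{shape}\\
\ip{\eta_1}{\eta_2}=0,\qquad(n_\nu-1)|\eta_\nu|^2=\alpha.\label{normals}
\end{gather}
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi_\nu$ be the trace-free part of the restriction of $\II$ to
$V_\nu\times V_\nu$. This restriction has squared norm
$|\Phi_\nu|^2+|u_\nu|^2/n_\nu$. Put
$$d_\nu:=|\Phi_\nu|^2+\tr_{V_\nu}(\Ric-\alpha g)\geq0.$$
Summing \eqref{Gauss} over the $e_i$ in $V_\nu$, and using
$\ip{u_1}{u_2}=2\beta-\Theta$, we find
\begin{equation}\label{partial}
n_\nu\alpha+d_\nu=\frac{n_\nu-1}{n_\nu}|u_\nu|^2+\beta-\Theta,\qquad\nu=1,2.
\end{equation}

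Let $q\geq2$. Multiply \eqref{partial} by $\frac{n_\nu}{n_\nu-1}$ and add the two
equations:
$$(n+2+s_q)\alpha+\frac{n_1d_1}{n_1-1}+\frac{n_2d_2}{n_2-1}
=|u_1|^2+|u_2|^2+(2+s_q)(\beta-\Theta).$$
By \eqref{tau}, we have
$|u_1|^2+|u_2|^2=|\tau|^2-2\ip{u_1}{u_2}=(n+2+s_k)\alpha-4\beta+2\Theta$. Thus
\begin{equation}\label{key}
\boxed{\,-s_q\Theta=(s_q-s_k)\alpha+(2-s_q)\beta
+\frac{n_1d_1}{n_1-1}+\frac{n_2d_2}{n_2-1}.\,}
\end{equation}
By Lemma \ref{alpha}, all terms on the right are nonnegative, and the first is
positive if $q<k$ and $\alpha>0$. This proves (1) for $q\geq2$.

If $q=k$ and $\Theta=0$, then $\beta=d_1=d_2=0$ by \eqref{key}. Hence
$\Phi_1=\Phi_2=0$ and \eqref{shape} holds, and the nonnegative form
$\Ric-\alpha g$ vanishes because its trace does. Also
$\ip{u_1}{u_2}=2\beta-\Theta=0$, and \eqref{partial} reduces to
$\alpha=(n_\nu-1)|\eta_\nu|^2$. This proves (2).

Finally, let $q=1$. Then \eqref{partial} with $\nu=1$ gives
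$\Theta\leq\beta-\alpha$. Summing \eqref{Gauss} over all $i$, and using
$\sum_i|h_{ii}|^2\geq|\tau|^2/n$, we get
$n\alpha\leq\frac{n-1}{n}|\tau|^2-2\beta$. So by Lemma \ref{alpha},
\[
2n\Theta\leq(n-1)|\tau|^2-n(n+2)\alpha=\big((n-1)s_k-n-2\big)\alpha\leq-\alpha.
\qedhere
\]
\end{proof}

\section{Proof of Theorems}\label{sec3}

\subsection{Proof of Theorem \ref{ThmA}}
\begin{proof}
Since $M$ is compact, $\tau=\Delta f$ does not vanish identically, and so
$\alpha>0$ somewhere. Lemmas \ref{vanishing} and \ref{core}\,(1) give
$\pi_1(M)=0$ and $H_q(M;\Z)=H_{n-q}(M;\Z)=0$ for $1\leq q<k$. They leave two
possibilities in degree $k$.

\smallskip
Case (1): \emph{at some point, $\Theta<0$ on all $k$-planes.}
Then Lemma \ref{vanishing} also applies to $q=k$. As $M$ is orientable and
$H_k(M;\Z)=0$, Poincar\'e duality and the universal coefficient theorem give
$$H_{n-k-1}(M;\Z)\cong H^{k+1}(M;\Z)\cong\operatorname{Hom}(H_{k+1}(M;\Z),\Z),$$
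which has no torsion. This is conclusion (1).

\smallskip
Case (2): \emph{at every point, $\Theta=0$ on some $k$-plane.}
Then Lemma \ref{core}\,(2) applies everywhere. By Schur's lemma, $\alpha$ is a
constant, necessarily positive. Hence $H$ is constant, and so are
$$r_\nu:=\frac1{|\eta_\nu|}=\sqrt{\frac{n_\nu-1}{\alpha}},\qquad
n_1=k,\quad n_2=n-k.$$

By \eqref{shape}, $V_1$ and $V_2$ are the two eigenspaces of any non-scalar shape
operator. The shape operator of $\eta_1(x)$ is non-scalar by \eqref{normals}, and
this persists near $x$ for any smooth normal field extending $\eta_1(x)$. So the
unordered pair $\{V_1,V_2\}$ is unique and varies smoothly. Since $\pi_1(M)=0$,
it can be labelled consistently even when $n=2k$. Then the $V_\nu$ are smooth
distributions, and the $\eta_\nu=u_\nu/n_\nu$ are smooth normal fields.

We claim that they are all parallel. Let $X,Y$ be local sections of $V_1$. By
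\eqref{shape} and the Codazzi equation, for every vector field $Z$,
\begin{equation}\label{Codazzi}
\ip XY\nabla^\perp_Z\eta_1=(\nabla_Z\II)(X,Y)=(\nabla_X\II)(Y,Z).
\end{equation}
If $Z$ lies in $V_1$, the right side is $\ip YZ\nabla_X^\perp\eta_1$. As
$n_1\geq2$, we may take $X=Y$ of unit length and orthogonal to $Z$, and get
$\nabla^\perp_Z\eta_1=0$. If $Z$ lies in $V_2$, the right side is
$\ip{\nabla_XY}{Z}(\eta_1-\eta_2)$. Since $\eta_1$ has constant length and is
orthogonal to $\eta_2$, the inner product of \eqref{Codazzi} with $\eta_1$ gives
$\ip{\nabla_XY}{Z}=0$, and then again $\nabla^\perp_Z\eta_1=0$. Thus $\eta_1$ is
parallel and $V_1$ is totally geodesic. By symmetry, the same is true of $\eta_2$
and $V_2$. Orthogonal complementary distributions which are both totally geodesic
are parallel, so the claim follows.

Now put $f_\nu:=-r_\nu^2\eta_\nu:M\to\R^N$. Denote by $\overline\nabla$ the
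derivative in $\R^N$, and by $Z_\nu$ the component in $V_\nu$ of a tangent vector
$Z$. By the claim, \eqref{shape} and \eqref{normals}, the Gauss and Weingarten
formulas read
$$\overline\nabla_ZY=\nabla_ZY+\ip ZY\eta_\nu\in V_\nu\oplus\R\eta_\nu,
\qquad\overline\nabla_Zf_\nu=Z_\nu,$$
for every section $Y$ of $V_\nu$. Hence the two orthogonal subspaces
$L_\nu:=V_\nu\oplus\R\eta_\nu$ of $\R^N$ do not depend on the point, and
$$f=o+f_1+f_2$$
for a constant vector $o$. The map $f_\nu$ takes values in the sphere
$S^{n_\nu}(r_\nu)\subset L_\nu$, so
$(f_1,f_2):M\to S^k(r_1)\times S^{n-k}(r_2)$ is a local isometry. It is a
covering because $M$ is compact, and hence an isometry because the target is
simply connected.

Since $r_1^2+r_2^2=(n-2)/\alpha=r^2$, we have
$r_\nu=\sqrt{(n_\nu-1)/(n-2)}\,r$, and $f(M)$ lies in the round sphere
$S^{n+1}(r)$ with centre $o$ in $o+(L_1\oplus L_2)$. It remains to see that this
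sphere is contained in $F^{n+m}(c)$ when $c>0$. For all
$y_\nu\in S^{n_\nu}(r_\nu)$ we have
$$1/c=|o+y_1+y_2|^2=|o|^2+r^2+2\ip{o}{y_1+y_2}.$$
Therefore $o\perp L_1\oplus L_2$ and $|o|^2+r^2=1/c$, as required. A round sphere
in $F^{n+m}(c)$ is totally umbilical, so conclusion (2) holds.
\end{proof}

\subsection{Proof of Corollary \ref{CorA}}
\begin{proof}
Let $k=[\frac n2]$. We have $s_k\geq\frac4{n-2}$, that is,
$n^2/(n+2+s_k)\leq n-2$, with equality exactly when $n=2k$. By \eqref{tau},
Theorem \ref{ThmA} applies. In its first case, $M$ is a simply connected homology
sphere. It is then a homotopy sphere, and is homeomorphic to $S^n$ by the
generalized Poincar\'e theorem for $n\geq5$ \cite{Sma61}. In its second case,
$(n-2)(c+H^2)\leq\Ric=\alpha$ and $\alpha>0$. This forces $n=2k$ and
$r^2=1/(c+H^2)$.
\end{proof}

\subsection{Proof of Corollary \ref{CorB}}
\begin{proof}
Here $s_k=\frac{4(n-2)}{(n-1)(n-3)}$, so that
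$$\frac{n^2}{n+2+s_k}=\frac{n^2(n-1)(n-3)}{n^3-2n^2-n-2}
=n-2-\frac4{n^3-2n^2-n-2}.$$
The hypothesis is therefore \eqref{pinch}, and the first case of
Theorem \ref{ThmA} again gives a topological sphere.
\end{proof}

\end{document}
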